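\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ps}{\mathfrak{ps}}
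\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Los}{{\L}o\'s's theorem}

\title{Simple algebras in the Deligne category $\Rep(S_t)$\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harman and Kalinov classified the simple associative and Lie algebras in $\Rep(S_t)$ in characteristic zero for $t\notin\mathbb Z_{\ge0}$. We extend the classification to every $t$ and every characteristic, including $2$ and $3$. The proof uses no classification of finite-dimensional simple Lie algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}

Deligne's categories $\Rep(S_t)$ \cite{De} interpolate the representation categories of the symmetric groups. Over $\mathbb C$ they are semisimple unless $t\in\mathbb Z_{\ge0}$, and at those values one works with the abelian envelope \cite{De,CO}. In characteristic $p$ there is an abelian category $\Rep(S_t)$ for each $p$-adic integer $t$. It was defined by Deligne using ultraproducts, and has been studied by Harman \cite{Ha1,Ha2} and by Ganapathy, Harman and Snowden \cite{GHS}.

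The problem of describing the simple algebras in $\Rep(S_t)$ belongs to Etingof's program \cite{Et1}. In characteristic zero, the commutative ones were found by Sciarappa \cite{Sc} for transcendental $t$ and by Harman \cite{Ha2} for all $t$. Etingof \cite{Et2} showed how the problem for any type of algebra reduces to algebras that stay simple when the group action is forgotten. For \'etale algebras in positive characteristic see \cite{HS,GHS}.

The closest earlier work is that of Harman and Kalinov \cite{HK}, who treated associative and Lie algebras over $\mathbb C$ for $t\notin\mathbb Z_{\ge0}$, and suggested that $t\in\mathbb Z_{\ge0}$ should behave in the same way. They write a simple Lie algebra as an ultraproduct and go through the list of simple modular Lie algebras. Such a list exists only in characteristic greater than $3$ \cite{PS}.

\medskip

Here we remove the restrictions on both $t$ and the characteristic. Our main result, Theorem \ref{lie}, says that every simple Lie algebra in $\Rep(S_t)$ is induced either from an ordinary finite-dimensional simple Lie algebra, or from the classical Lie algebra of an object $V$, with or without a bilinear form. Outside characteristic $2$ the answer has the same shape as in \cite{HK}. In characteristic $2$ there are more subgroups to induce from, there are outer forms of $\psl(V)$, and non-alternating forms give a further family. The ordinary simple Lie algebras have to appear as parameters, because each of them is a simple Lie algebra in $\Rep(S_t)$. As in \cite{HK}, the ground field is an ultraproduct of algebraically closed fields.

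\medskip

Section 1 fixes the definitions. Section 2 contains the reduction to absolutely simple algebras, which follows \cite{Sc,Et2,HK}, and some rank estimates obtained from disjoint cycles of order prime to the characteristic. In Section 3 these estimates settle the associative case.

\medskip

Section 4 deals with Lie algebras. We find two commuting elements $h,h'$, not ad-nilpotent, such that $\ad h\,\ad h'$ has finite rank. Computing modulo operators of finite rank, we then build the natural module $V$ out of the adjoint representation. Finally we recognize the Lie algebra from an operator of bounded rank on $V$. This last step is a finite-dimensional relative of the theorems on finitary Lie algebras of Baranov \cite{Ba} (characteristic $0$) and Baranov and Strade \cite{BS} (characteristic greater than $3$), and we give a direct proof of the version we need. The idea of detecting finitary Lie algebras through finite rank operators built from derivations appears, in characteristic zero, in \cite{BF}.

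\section{The category $\Rep(S_t)$.}

\subsection{Notation and conventions.}

Fix a non-principal ultrafilter $\mathcal F$ on $\mathbb N$, algebraically closed fields $k_n$, and integers $t_n\to\infty$. The field $K=\prod_{\mathcal F}k_n$ is algebraically closed; let $p\ge0$ be its characteristic. Every algebraically closed field of the cardinality of the continuum arises in this way.

We write $t$ for the sequence $(t_n)$, and $S_t$, $\A_t$ for the ultraproducts of the symmetric and alternating groups. The subgroups $S_{t-j}$, $\A_{t-j}$ fix the first $j$ points. An action of such a group always means an ultraproduct of actions.

\begin{defn}
An \emph{internal space} is an ultraproduct $Y=\prod_{\mathcal F}Y_n$ of finite-dimensional $k_n$-spaces. Internal subspaces and internal maps are ultraproducts of subspaces and maps. A statement holds \emph{at finite level} if it holds for almost all $n$.
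\end{defn}

An internal space is finite-dimensional over $K$ exactly when its dimension is bounded at finite level. A finite-dimensional subspace of an internal space is internal, and so is every linear map from it to an internal space. Estimates such as $\dim Y=O(t^a)$ refer to the finite level. For subspaces $M,M'$ of an internal Lie algebra, $[M,M']$ consists of \emph{finite} sums of brackets, so it need not be internal. We use \Los\ freely.

\subsection{Definition of the category.}

\begin{defn}
Let $X=\prod_{\mathcal F}k_n^{t_n}$. The objects of $\Rep(S_t)$ are the internal representations of $S_t$ isomorphic to an internal subquotient of $(X^{\otimes c})^{\oplus c}$ for some $c$. Morphisms are internal equivariant linear maps. The category $\Rep(\A_t)$ is defined in the same way. An object is \emph{constant} if it is a direct sum of copies of the unit object $\mathbf 1$.
\end{defn}

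These are rigid abelian symmetric tensor categories, and restriction takes $\Rep(S_t)$ to $\Rep(S_{t-j})$ and $\Rep(\A_{t-j})$. The definition covers all the cases in the introduction.

Suppose $k_n=\overline{\mathbb Q}$, or $k_n=\overline{\mathbb F}_{p_n}$ with $p_n\to\infty$. Then $K\simeq\mathbb C$, and we obtain Deligne's category with parameter $(t_n)\in K$, or its abelian envelope if the parameter is in $\mathbb Z_{\ge0}$. Every complex parameter occurs. See \cite[Theorem 1.1]{Ha2} and \cite[Theorem 1.4.1]{HK}.

If all $k_n$ have characteristic $p>0$, this is Deligne's construction, with coefficients in $K$, for the parameter $\lim_{\mathcal F}t_n\in\mathbb Z_p$. See \cite[Section 1, Example 2]{Ha2}.

\begin{defn}
An algebra $A$ in one of these categories is \emph{simple} if its product is non-zero and no subobject other than $0$ and $A$ is an ideal. It is \emph{absolutely simple} if almost all $A_n$ are simple after forgetting the group action. It is a \emph{Lie algebra} if its product satisfies the Jacobi identity and vanishes on the invariants of the flip of $A\otimes A$; equivalently, if almost all $A_n$ are Lie algebras.
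\end{defn}

\section{Technical results on representations.}

\subsection{Length, induction and subgroups of small index.}

The first lemma is known, cf.\ \cite{Ha1,Ha2}. We include a proof that is uniform in the field.

\begin{lemma}\label{length}
An object of $\Rep(S_t)$ or $\Rep(\A_t)$ has bounded length at finite level. In particular, all Hom spaces in these categories are finite-dimensional.
\end{lemma}

\begin{proof}
Put $m=t_n$. An irreducible $S_m$-module has length at most two over $\A_m$. The module $X_n^{\otimes c}$ is a sum of boundedly many permutation modules $M^\mu$ with $\mu_1\ge m-c$, so it suffices to treat these.

We use two facts about the Specht module $S^\mu\subset M^\mu$ \cite[4.9 and 17.18]{Ja}. The module $S^\mu/(S^\mu\cap S^{\mu\perp})$ is irreducible or zero. Also, $S^\mu$ is the common kernel of $m-\mu_1\le c$ homomorphisms $M^\mu\to M^\nu$, where each $\nu$ strictly dominates $\mu$. Since $S^{\mu\perp}\simeq(M^\mu/S^\mu)^*$, we get
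\[
\operatorname{length}M^\mu\le 1+2c\max_{\nu}\operatorname{length}M^\nu .
\]
The number of partitions with $\mu_1\ge m-c$ is bounded in terms of $c$, so induction on the dominance order finishes the proof.
\end{proof}

\begin{lemma}\label{sign}
\textbf{a)} If $p\ne2$, every $\A_t$-subobject of an object of $\Rep(S_t)$ is $S_t$-stable, and restriction $\Rep(S_t)\to\Rep(\A_t)$ is an equivalence.

\textbf{b)} If $p=2$, the permutation module $K[S_t/\A_t]$ belongs to $\Rep(S_t)$.
\end{lemma}

\begin{proof}
\textbf{a)} For disjoint transpositions $\tau_0,\dots,\tau_c$, the product $\prod(1-\tau_i)$ kills $X^{\otimes c}$ but not $\sgn$. Hence $\sgn\notin\Rep(S_t)$, and $\Hom_{S_t}(Y,Z\otimes\sgn)=0$ for all $Y,Z\in\Rep(S_t)$. Thus restriction is fully faithful.

Let $Y'\subset Y$ be an $\A_t$-subobject and $\tau$ a transposition. The object $Z=(Y'+\tau Y')/(Y'\cap\tau Y')$ of $\Rep(S_t)$ is induced from $\A_t$. So $Z\simeq Z\otimes\sgn$, which forces $Z=0$. Thus $Y'$ is $S_t$-stable, and essential surjectivity follows.

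\textbf{b)} Consider the subobject of $X^{\otimes2}$ formed by the functions $f$ on ordered pairs of distinct points for which $f(i,j)+f(j,i)$ is a constant $c(f)$. Put $s(f)=\sum_{i<j}f(i,j)$. An adjacent transposition fixes $c(f)$ and adds $c(f)$ to $s(f)$. So $(c,s)$ maps this subobject onto the regular representation of $S_t/\A_t$.
\end{proof}

\begin{defn}
Put $\Sigma_t=S_t$ if $p\ne2$, and $\Sigma_t=\A_t$ if $p=2$. A subgroup $G$ is \emph{admissible} of level $j\in\mathbb Z_{\ge0}$ if
\[
\Sigma_{t-j}\subset G\subset S_{t-j}\times S_j .
\]
Let $\Rep(G)$ be the category of internal representations of $G$ whose restriction lies in $\Rep(\Sigma_{t-j})$.
\end{defn}

For $p\neq2$ the admissible subgroups are the groups $S_{t-j}\times H$ with $H\subset S_j$. For $p=2$ they are the preimages of the subgroups $H\subset(\mathbb Z/2)\times S_j$.

Induction at finite level takes $\Rep(G)$ to $\Rep(S_t)$. Indeed, over $\Sigma_{t-j}$ an object $Y\in\Rep(G)$ is a subquotient of some $Z\in\Rep(S_t)$. Then $\Ind_G^{S_t}Y$ is a subquotient of $Z\otimes\Ind_{\Sigma_{t-j}}^{S_t}\mathbf 1$. The second factor is a summand of $X^{\otimes j}$ if $p\ne2$, and of $X^{\otimes j}\otimes K[S_t/\A_t]$ if $p=2$.

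\begin{prop}\label{reduction}
The simple algebras in $\Rep(S_t)$ are exactly the algebras $\Ind_G^{S_t}D$, where $G$ is admissible and $D$ is an absolutely simple algebra in $\Rep(G)$. The level $j$ is unique, and $(G,D)$ is unique up to isomorphism and conjugation by $S_{t-j}\times S_j$.
\end{prop}

\begin{proof}
Let $A$ be simple. We argue at finite level, as in \cite{Et2}. Let $D$ be a minimal ideal of the underlying algebra. Its translates span $A$, so $A$ is a direct sum of some of them. Distinct minimal ideals annihilate each other. Hence $D$ is a simple algebra, and the summands are all the minimal ideals of $A$. Thus $A=\Ind_G^{S_t}D$, where $G$ is the stabilizer of $D$, and $(G,D)$ is unique up to conjugation. Conversely, every algebra induced from an absolutely simple one is simple.

The index of $G$ is at most $\dim A=O(t^c)$. For fixed $r$ and large $m$, a subgroup of $S_m$ of index less than $\binom mr$ is conjugate to a group between $\A_{m-j}$ and $S_{m-j}\times S_j$, for some $j<r$ \cite[Theorem 5.2B]{DM}. So we may assume $\A_{t-j}\subset G\subset S_{t-j}\times S_j$, with $j$ independent of $n$. Then $D$ is an $\A_{t-j}$-subobject of $A$, and if $p\ne2$ it is $S_{t-j}$-stable by Lemma \ref{sign}. Thus $G$ is admissible and $D\in\Rep(G)$. Finally, a permutation conjugating one admissible subgroup to another must match their large orbits.
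\end{proof}

\begin{lemma}\label{lift}
Let $\A_t$ act projectively on an internal space $V$. Suppose that, for some $j$, the action of $\A_{t-j}$ lifts to a linear action making $V$ an object of $\Rep(\A_{t-j})$. Then the action of $\A_t$ lifts to a linear one, and $V\in\Rep(\A_t)$.
\end{lemma}

\begin{proof}
For $m\ge8$ the universal central extension of $\A_m$ is a double cover, and it restricts to the universal central extension of $\A_{m'}$ for $8\le m'\le m$ \cite{Sch}. Lift the action to the double cover of $\A_t$. On the double cover of $\A_{t-j}$, which is perfect, this lift agrees with the given one. So the centre acts trivially.

Over $\A_{t-j}$ the object $V$ is a subquotient of some $Z\in\Rep(\A_t)$. Hence $V\subset\Ind_{\A_{t-j}}^{\A_t}V$ is a subquotient of $Z\otimes X^{\otimes j}$.
\end{proof}

\subsection{Weights and degree.}

Fix $\ell\in\{3,5\}$ different from $p$. At finite level, divide the first $\ell N$ points into $N=\lfloor t_n/\ell\rfloor$ consecutive blocks of size $\ell$, and let $g_i$ be the standard $\ell$-cycle on the $i$-th block. After choosing a primitive $\ell$-th root of unity, every representation splits into joint eigenspaces of the $g_i$:
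\[
Y_n=\bigoplus_{\alpha\in(\mathbb Z/\ell)^N}(Y_n)_\alpha .
\]
We call $\alpha$ a \emph{weight}, and write $|\alpha|$ for the size of its support. A finitely supported sequence $\alpha$ defines an internal subspace $Y_\alpha$. Even permutations of the blocks lie in $\A_t$ and permute the weight spaces. An operator has weight $\gamma$ if it shifts all weights by $\gamma$.

\begin{defn}
The \emph{degree} of a non-zero $Y\in\Rep(\A_t)$ is the largest $|\alpha|$ occurring at finite level. If $Y$ has degree $d$, the weights with $|\alpha|=d$ are called \emph{top weights}.
\end{defn}

The degree is finite, since $X^{\otimes c}$ has degree $c$.

\begin{lemma}\label{degree}
Let $Y\in\Rep(\A_t)$ have degree $d$.

\textbf{a)} There are $C_1,C_2>0$ with $C_1t^d\le\dim Y\le C_2t^d$. Moreover, $Y$ is finite-dimensional if and only if it is constant.

\textbf{b)} If $|\alpha|=d$, then $Y_\alpha$ is finite-dimensional. It is fixed by the alternating group of the points outside the blocks in $\supp\alpha$.

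\textbf{c)} An internal operator on $Y$ of weight $\gamma$ has rank $O(t^{d-\lceil|\gamma|/2\rceil})$.
\end{lemma}

\begin{proof}
For a finite set $I$ of indices, let $Y^I=\prod_{i\in I}(1-g_i)Y$. At finite level this is the sum of the weight spaces whose support contains $I$. For the alternating group of the points outside the blocks in $I$, it is zero or an object of degree at most $d-|I|$.

\textbf{a)} Permuting the blocks gives $\dim Y\ge\binom Nd$. If $d=0$, then $g_1$ acts trivially, hence so does the whole alternating group, and the dimension is bounded by Lemma \ref{length}. In general, $\A_{t_n}$ is generated by at most $2t_n$ conjugates of $g_1$, because a $3$-cycle is a product of two $\ell$-cycles. Therefore
\[
\dim Y\le\dim Y^{\A_t}+2t\dim Y^{\{1\}} .
\]
The first term is bounded by Lemma \ref{length}, and we conclude by induction on $d$.

\textbf{b)} Apply a) to $Y^{\supp\alpha}$.

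\textbf{c)} For any weight $\delta$, each index in $\supp\gamma$ lies in $\supp\delta$ or in $\supp(\delta+\gamma)$. So one of these two supports contains a set $I\subset\supp\gamma$ of size $\lceil|\gamma|/2\rceil$. The rank is therefore at most $2\sum_I\dim Y^I$, and a) applies.
\end{proof}

\section{Classification of simple associative algebras.}

\subsection{Classification.}

\begin{prop}\label{matrix}
Every absolutely simple associative algebra $D$ in $\Rep(\A_t)$ is isomorphic to $V\otimes V^*$ for some $V\in\Rep(\A_t)$.
\end{prop}

\begin{proof}
At finite level $D_n=\End(V_n)$, and the group acts projectively on $V_n$. Let $d$ be the degree of $D$. Choose $0\ne x\in D_\alpha$ with $\supp\alpha=\{1,\dots,d\}$. Left multiplication by $x$ has rank $\rk x\cdot\dim V$. By Lemma \ref{degree}, this is $O(t^{d/2})$, whereas $(\dim V)^2\ge C_1t^d$. So $x$ has bounded rank.

The group $\Gamma=\A_{t-\ell d}$ fixes $x$. Thus $xDx$ is a finite-dimensional $\Gamma$-subobject, and $\Gamma$ acts trivially on it. It contains an operator $y$ of rank one. The left ideal $Dy$ is a $\Gamma$-subobject of $D$, isomorphic to $V$ as a $D$-module. This gives the lift required in Lemma \ref{lift}.
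\end{proof}

\begin{thm}\label{assoc}
Let $G$ be admissible of level $j$, and let $0\ne V\in\Rep(\Sigma_{t-j})$. Fix an extension of the action on $V\otimes V^*$ to an action of $G$ by algebra automorphisms. Then $\Ind_G^{S_t}(V\otimes V^*)$ is a simple associative algebra in $\Rep(S_t)$. Every simple associative algebra arises in this way, with uniqueness as in Proposition \ref{reduction}.
\end{thm}

\begin{proof}
Combine Propositions \ref{reduction} and \ref{matrix}, using Lemma \ref{sign}a) when $p\ne2$.
\end{proof}

\section{Classification of simple Lie algebras.}

We will use the Fitting decomposition several times. If $h$ is an element of a Lie algebra $\g$ and $\ad h$ satisfies a non-zero polynomial, then $\g=\g_0\oplus\g_1$, where $\ad h$ is nilpotent on $\g_0$ and invertible on $\g_1$. The projection onto $\g_1$ is a polynomial in $\ad h$ without constant term. We have $[\g_0,\g_i]\subset\g_i$, and consequently $\g_1+[\g_1,\g_1]$ is an ideal.

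\subsection{Classical Lie algebras.}

In this subsection $V$ is a finite-dimensional space over an algebraically closed field $k$, and we identify $\End V$ with $V\otimes V^*$. A \emph{form} is a non-degenerate bilinear form $B$ with $B(u,v)=\varepsilon B(v,u)$, where $\varepsilon=\pm1$. The adjoint of an operator $T$ is denoted by $T^*$.

\begin{defn}
Let $\pgl(V)$ be the quotient of $\gl(V)$ by the scalars. For a form $B$, put
\[
\fs(V,B)=\{T-T^*\mid T\in\fsl(V)\}.
\]
Denote the images of $\fsl(V)$ and $\fs(V,B)$ in $\pgl(V)$ by $\psl(V)$ and $\ps(V,B)$. We call these the \emph{classical} subalgebras of $\pgl(V)$.
\end{defn}

The space $\fs(V,B)$ is an ideal in the Lie algebra of skew-adjoint operators. Outside characteristic $2$, both $\fs(V,B)$ and $\ps(V,B)$ are the usual $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. The definitions involve only kernels, images and quotients, so they also apply to objects of our categories.

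Put
\[
u\wedge v=u\otimes B(v,\cdot)-\varepsilon\,v\otimes B(u,\cdot).
\]
This is $T-T^*$ for $T=u\otimes B(v,\cdot)$. Hence $\fs(V,B)$ is spanned by the $u\wedge v$ with $B(u,v)=0$. For skew-adjoint $x$ we have $[x,u\wedge v]=xu\wedge v+u\wedge xv$.

The following facts are known; see \cite{Le} for simplicity in characteristic $2$.

\begin{lemma}\label{classical}
Write $\fs=\fs(V,B)$.

\textbf{a)} If $V=U\perp W$ with $U,W\ne0$, then $\fs=U\wedge W+[U\wedge W,U\wedge W]$.

\textbf{b)} If $\dim V\ge3$, then $\fs$ acts irreducibly on $V$.

\textbf{c)} If $\dim V\ge11$, then $\fs$ is perfect and $\ps(V,B)$ is simple.
\end{lemma}

\begin{proof}
\textbf{a)} For $u,u'\in U$ and $w,w'\in W$,
\[
[u\wedge w,u'\wedge w']=-\varepsilon\bigl(B(u,u')\,w\wedge w'+B(w,w')\,u\wedge u'\bigr).
\]
These brackets span the operators $T-T^*$ with $T=a+b$, where $a\in\End U$, $b\in\End W$ and $\tr a=\tr b$. In characteristic $2$ the last condition says that $\tr T=0$. Otherwise neither trace condition matters, since we may add to $a$ a self-adjoint operator of any trace. The off-diagonal $T$ give $U\wedge W$.

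\textbf{b)} Let $z\ne0$, and let $z'\in z^\perp$ not be a multiple of $z$. Choose $y$ with $B(y,z)=1$ and $B(y,z')=0$. Then $z'\wedge y\in\fs$ sends $z$ to $z'$. So a submodule containing $z$ contains $z^\perp$. Applying this to two independent vectors in $z^\perp$, we see that it is $V$.

\textbf{c)} Let $I$ be an ideal containing a non-scalar $T$. By b), some $u\wedge v\in\fs$ does not commute with $T$. So $[I,\fs]$ contains an operator $T'\ne0$ of rank at most $4$. Choose $u$ with $z=T'u\ne0$. Choose a non-degenerate subspace $U\supset\im T'+ku$ with $3\le\dim U\le10$, and put $W=U^\perp$. Then $T'W=0$, so $z\wedge w=[T',u\wedge w]\in[I,\fs]$ for all $w\in W$. By b) applied to $U$, the ideal $[I,\fs]$ contains $U\wedge W$. By a) it equals $\fs$, which proves both assertions.
\end{proof}

Parts b) and c) are also true, and standard, for $\fsl(V)$ and $\psl(V)$.

\begin{prop}\label{recognition}
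For every $r$ there is $N(r)$, independent of $k$, with the following property. Let $\dim V\ge N(r)$, and let $L\subset\pgl(V)$ be a simple Lie subalgebra. Suppose that its preimage $\g\subset\gl(V)$ is irreducible and contains a non-nilpotent operator $h$ of rank at most $r$. Then $L$ is classical.
\end{prop}

\begin{proof}
Write $V=U\oplus W$, with $h$ invertible on $U$ and nilpotent on $W$. Then $1\le\dim U\le r$. Let $\g=\g_0\oplus\g_1$ be the Fitting decomposition for $h$. The algebra $\g_0$ preserves $U$ and $W$, and $\g_1W\subset U$. In particular, elements of $\g_1$ have rank at most $2r$. Irreducibility gives $\g_1\ne0$, so by simplicity of $L$,
\begin{equation}\label{span}
\g=k\cdot1+\g_1+[\g_1,\g_1].
\end{equation}

\emph{Step 1: $W$ is irreducible over $\g_0$.} Let $W'\subsetneq W$ be a submodule. Put
\[
V_1=U\oplus W',\qquad V_{i+1}=\{v\in V_i\mid\g v\subset V_i\}.
\]
Each $V_i$ is $\g_0$-stable, hence $h$-stable, so $V_i=U_i\oplus W_i$ with $U_i\subset U$ and $W_i\subset W$. Moreover, $W_{i+1}=\{w\in W_i\mid\g_1w\subset U_i\}$. If $U_i=U_{i+1}=U_{i+2}$, it follows that $V_{i+1}=V_{i+2}$. This is then a proper $\g$-submodule, so it is zero. The sequence $U_i$ decreases at most $r$ times, and therefore $V_{2r+2}=0$.

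Since $W'\subset V_2$, we have $\dim V_1/V_2\le r$. So there are $y_1,\dots,y_r\in\g$ such that
\begin{equation}\label{chain}
V_{i+1}=\{v\in V_i\mid y_jv\in V_i\text{ for all }j\}
\end{equation}
holds for $i=1$. We claim that it holds for all $i$. Assume it for $i$, and suppose that $v$ and all the $y_jv$ lie in $V_{i+1}$. For $y\in\g$ we have $yv\in V_i$ and $y_jyv=yy_jv+[y_j,y]v\in V_i$. Hence $yv\in V_{i+1}$, so $v\in V_{i+2}$, as claimed.

By \eqref{chain}, $V_{i+1}/V_{i+2}$ embeds in $(V_i/V_{i+1})^r$. Thus
\[
\dim W'\le C:=r+r^2+\dots+r^{2r+1}.
\]
The same argument for $V^*$ shows that a non-zero submodule of $W$ has codimension at most $C$. So $W$ is irreducible once $\dim W>2C$.

\emph{Step 2: $W$ is irreducible over $\fj=\{x\in\g_0\mid xU=0\}$.} This is an ideal of $\g_0$ of codimension at most $r^2$. By \eqref{span}, the image of $\g_0$ in $\End W$ is spanned by $\fj$, the identity, and at most $r^2$ operators $z_i$ of rank at most $4r$.

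Let $W'\subset W$ be an irreducible $\fj$-submodule. Since the $z_i$ normalize $\fj$, the span of all words in the $z_i$ applied to $W'$ is $\g_0$-stable. By Step 1 we get $W=W'+\sum z_iW$, so $\dim W'>4r$ when $\dim W$ is large. The maps $W'\to W/W'$ induced by the $z_i$ are $\fj$-linear and not injective, so they vanish. Thus $W'$ is $\g_0$-stable, and $W'=W$.

\emph{Step 3: the off-diagonal part.} Let
\[
\fn\subset(U\otimes W^*)\oplus(W\otimes U^*)
\]
be the space of off-diagonal parts of elements of $\g$, or equivalently of $\g_1$. By Step 2 it is a direct sum of non-trivial irreducible $\fj$-modules. Hence $\fn=[\fj,\fn]=[\fj,\g_1]\subset\g$. So $\g$ is $\mathbb Z/2$-graded with odd part $\fn\neq0$, and the ideal $\fn+[\fn,\fn]$ maps onto $L$.

The subspace $\fn W+W$ is $\g$-stable, so $\fn W=U$. By Schur's lemma, $\fn$ projects onto $U\otimes W^*$. Dually, it projects onto $W\otimes U^*$.

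\emph{Step 4: one of these two projections has a kernel.} Passing to $V^*$ if necessary, we may assume that $W\otimes f\subset\fn$ for some non-zero $f\in U^*$. Choose $u$ with $f(u)=1$. Given $w\in W$ and $\lambda\in W^*$ with $\lambda(w)=0$, take $y\in\fn$ with first component $u\otimes\lambda$. Then $[w\otimes f,y]=w\otimes\lambda$. Hence $\fj\supset\fsl(W)$, and so $W\not\simeq W^*$ over $\fj$. It follows that $\fn$ is the whole off-diagonal space. Then $\fn+[\fn,\fn]=\fsl(V)$ and $L=\psl(V)$.

\emph{Step 5: both projections are bijective.} Now $W\simeq W^*$ over $\fj$. By Schur's lemma, $W$ has a $\fj$-invariant form $B_W$, of some sign $\varepsilon$, and $\fn$ is spanned by the operators
\[
x_{u,w}=u\otimes B_W(w,\cdot)-\varepsilon\,w\otimes B_U(u,\cdot)
\]
for some non-degenerate bilinear pairing $B_U$ on $U$. Take independent $w,w'$ with $B_W(w,w')=0$. Then
\[
-\varepsilon[x_{u,w},x_{u',w'}]=B_U(u,u')\,w\otimes B_W(w',\cdot)-B_U(u',u)\,w'\otimes B_W(w,\cdot).
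\]
This operator lies in $\fj$, so it is skew-adjoint for $B_W$. That means $B_U(u,u')=\varepsilon B_U(u',u)$. Thus $B=B_U\perp B_W$ is a form and $\fn=U\wedge W$. By Lemma \ref{classical}a), $L=\ps(V,B)$.
\end{proof}

\subsection{Two commuting elements.}

In this subsection and the next two, $L$ is a non-constant absolutely simple Lie algebra in $\Rep(\A_t)$, and $d>0$ is its degree.

\begin{lemma}\label{width}
There is $w$ such that, for almost all $n$, the space $\End(L_n)$ is spanned by products of at most $w$ operators $\ad z$ with $z\in L_n$.
\end{lemma}

\begin{proof}
The spans of the products of length at most $i$ form a chain of subrepresentations of $L_n\otimes L_n^*$. By Burnside's theorem, the chain increases strictly until it reaches $\End(L_n)$. Now apply Lemma \ref{length}.
\end{proof}

Although $L$ is simple at finite level, it need not be simple as an abstract Lie algebra over $K$. Let $F$ be the intersection of all its non-zero ideals, internal or not.

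\begin{lemma}\label{heart}
The ideal $F$ contains $L_\alpha$ for every top weight $\alpha$.
\end{lemma}

\begin{proof}
Choose a top weight $\beta$ with $L_\beta\ne0$ whose support is disjoint from that of $\alpha$. Then $\alpha-\beta$ is a top weight of $L\otimes L^*$, so its weight space has bounded dimension. By Lemma \ref{width}, this weight space is spanned at finite level by products of at most $w$ operators $\ad z$, with each $z$ a weight vector. Hence every internal operator of weight $\alpha-\beta$ is a finite sum of finite products of operators $\ad z$. Such an operator preserves all ideals of $L$.

By Lemma \ref{width} again, a non-zero ideal contains an element $u$ whose $\beta$-component is non-zero. Every element of $L_\alpha$ is the image of $u$ under an internal operator of weight $\alpha-\beta$.
\end{proof}

\begin{lemma}\label{top}
The degree $d$ is even, say $d=2e$. Let $\alpha$ be a top weight supported in $\{1,\dots,3e\}$, and let $0\ne x\in L_\alpha$. Then there is a top weight $\gamma$ supported in $\{1,\dots,3e\}$ such that $[x,L_\gamma]\ne0$ and $\alpha+\gamma$ is a top weight.
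\end{lemma}

\begin{proof}
Let $x\neq0$ have any top weight $\alpha$. We work at finite level. The centralizer $\mathfrak c$ of $x$ is a proper subalgebra of codimension $r=\rk\ad x$. Since $\rk\ad[z,u]\le2\rk\ad u$, Lemma \ref{width} shows that $L$ is spanned by elements $z$ with $\rk\ad z\le2^wr$. Choose such elements $z_1,\dots,z_r$ spanning a complement to $\mathfrak c$.

Suppose $y\in\mathfrak c$ commutes with all the $z_i$. By the PBW theorem, the ideal generated by $y$ is $U(\mathfrak c)y\subset\mathfrak c$, so $y=0$. Therefore
\[
\dim L\le r+2^wr^2 .
\]
By Lemma \ref{degree}a), $r$ is at least a positive constant times $t^{d/2}$. By Lemma \ref{degree}c), $r=O(t^{\lfloor d/2\rfloor})$. Hence $d=2e$.

By Lemma \ref{degree}b), $[x,L]$ is an object for the alternating group of the points outside the blocks in $\supp\alpha$. Its dimension is $r$, so its degree is at least $e$. Thus $[x,L_\gamma]\ne0$ for some $\gamma$ with $a\ge e$ non-zero coordinates outside $\supp\alpha$. Let $b$ be the number of indices in $\supp\alpha$ at which $\alpha+\gamma$ vanishes. Then
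\[
d\ge|\alpha+\gamma|=d+a-b,\qquad d\ge|\gamma|\ge a+b .
\]
This forces $a=b=e$, so $\gamma$ and $\alpha+\gamma$ are top weights. An even permutation of the blocks outside $\supp\alpha$ fixes $x$, and we can use one to move the $e$ new indices to any desired positions.
\end{proof}

\begin{prop}\label{pair}
There are commuting elements $h,h'\in F$, fixed by $\Gamma=\A_{t-6e\ell}$, such that $\ad h$ and $\ad h'$ are not nilpotent and $\ad h\,\ad h'$ has finite rank.
\end{prop}

\begin{proof}
Let $\mathfrak q$ be the subalgebra generated by the $L_\alpha$, for top weights $\alpha$ supported in $\{1,\dots,3e\}$. It lies in $F$ by Lemma \ref{heart}. It is fixed by $\A_{t-3e\ell}$, so it is finite-dimensional. By Lemma \ref{top} it contains non-zero iterated brackets of every length. By Engel's theorem, some $h\in\mathfrak q$ is not ad-nilpotent. Let $h'$ be the image of $h$ under an even permutation of the blocks taking $\{1,\dots,3e\}$ to $\{3e+1,\dots,6e\}$.

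Let $x\in L_\alpha$ and $y\in L_\beta$, where $\alpha,\beta$ are top weights with disjoint supports. Then $|\alpha+\beta|=2d$. So $[x,y]=0$, and $\ad x\,\ad y$ has finite rank by Lemma \ref{degree}c). Hence $[h,h']=0$. Also $\ad h\,\ad h'$ is a finite sum of products, each containing such a factor $\ad x\,\ad y$.
\end{proof}

\subsection{Construction of the natural module.}

Let $R$ be the algebra of endomorphisms of $L$ in $\Rep(\Gamma)$. It is finite-dimensional by Lemma \ref{length}. Put $\fk=L^\Gamma$, so that $h,h'\in\fk$ and $\ad\fk\subset R$. Let $E,E'\in R$ be the Fitting projections onto the parts where $\ad h$ and $\ad h'$, respectively, are invertible. They commute, and $EE'$ has finite rank. Write
\[
L=L_{00}\oplus L_{10}\oplus L_{01}\oplus L_{11},
\]
where $E$ acts on $L_{ij}$ by $i$ and $E'$ by $j$. The $\Gamma$-subobject $L_{11}$ is finite-dimensional, so $L_{11}\subset\fk$ by Lemma \ref{degree}a).

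Put $M=EL$ and $M'=E'L$. These lie in $F$ because $h,h'\in F$. The minimality of $F$ gives
\begin{equation}\label{F}
F=M+[M,M]=M'+[M',M'].
\end{equation}
Also $L_n=M_n+[M_n,M_n]$ at finite level, so $M$ is infinite-dimensional.

Let $Q$ be the quotient of $\End_K(L)$ by the ideal of operators of finite rank. Write $\bar x$ for the image of $\ad x$ and $\bar R$ for the image of $R$. We keep the letters $E,E'$ for the images of the projections. Let $\Lambda\subset Q$ be the unital subalgebra generated by the $\bar x$ with $x\in F$. It contains the non-zero idempotent $E$.

\begin{lemma}\label{corner}
We have $E\Lambda E\subset\bar R$. In particular, $E\Lambda E$ is finite-dimensional.
\end{lemma}

\begin{proof}
The following relations hold in $Q$:
\begin{align}
(1-E)\bar y(1-E)&=0 &&(y\in M),\label{r1}\\
\bar zE=E\bar z&=0 &&(z\in L_{01}),\label{r2}\\
\bar sE=E'\bar sE,\quad E\bar s&=E\bar sE' &&(s\in L_{11}).\label{r3}
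\end{align}
The first holds because $[M,\ker E]\subset M$. For the second, $\ad z$ commutes with $E$ and maps $L_{10}$ into the finite-dimensional space $L_{11}$, so it has finite rank on $M$. The third follows from $EE'=0$ and the analogue of \eqref{r1} for $E'$.

Expand the last expression in \eqref{F}, and then apply the projection $E$. This gives
\begin{equation}\label{expand}
\begin{aligned}
F&\subset L_{01}+[L_{01},L_{01}]+[L_{11},L_{01}]+\fk,\\
M&=[L_{11},L_{01}]+(\fk\cap M).
\end{aligned}
\end{equation}
By the first line and \eqref{r2}, and by the symmetry between $h$ and $h'$,
\begin{equation}\label{one}
E\bar xE\in\bar R,\qquad E'\bar xE'\in\bar R\qquad(x\in F).
\end{equation}

Next we show that $E\bar y\bar y'E\in\bar R$ for $y,y'\in M$. By \eqref{one} applied to $[y,y']$, this assertion is symmetric in $y$ and $y'$. It is clear when both lie in $\fk$. So by \eqref{expand} we may assume that $y=[s,z]$ with $s\in L_{11}$ and $z\in L_{01}$. Then $E\bar y=E\bar s\bar z$ by \eqref{r2}. If $y'\in L_{10}$, then $[z,y']\in L_{11}$, and \eqref{r2} gives
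\[
E\bar s\bar z\bar y'E=E\bar s\,\overline{[z,y']}\,E\in\bar R .
\]
If $y'\in L_{11}$, then \eqref{r3} and \eqref{one} give
\[
E\bar s\bar z\bar y'E=E\bar s\,(E'\bar zE')\,\bar y'E\in\bar R .
\]

Finally, by \eqref{F}, $E\Lambda E$ is spanned by the products $E\bar y_1\cdots\bar y_mE$ with $y_i\in M$. Insert $1=E+(1-E)$ between the factors and use \eqref{r1}. We find that $E\Lambda E$ is generated by $E$ and the elements
\[
a(y)=E\bar yE,\qquad b(y,y')=E\bar y(1-E)\bar y'E\qquad(y,y'\in M).
\]
All of these lie in $\bar R$.
\end{proof}

\begin{lemma}\label{internal}
The maps $a$ and $b$, with values in the finite-dimensional space $E\Lambda E$, are internal and $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Conjugation by $\Gamma$ fixes $\bar R$ pointwise, which gives the invariance.

Choose a subspace $R_0\subset R$ mapping isomorphically onto $E\Lambda E$. At finite level, let $b_n(y,y')$ be an element $T\in(R_0)_n$ that minimizes the rank of
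\[
E(\ad y)(1-E)(\ad y')E-T .
\]
In the ultraproduct, exactly one $T\in R_0$ makes this rank finite, namely the lift of $b(y,y')$. By minimality, the ultraproduct of the $b_n(y,y')$ also makes it finite. So $b$ is the ultraproduct of the maps $b_n$. The same argument applies to $a$.
\end{proof}

\begin{prop}\label{module}
There is an object $V\in\Rep(\Gamma)$ and an internal $\Gamma$-equivariant embedding of Lie algebras $L\to\pgl(V)$ whose image is classical at finite level.
\end{prop}

\begin{proof}
A non-zero idempotent does not lie in the Jacobson radical. So there is a simple $\Lambda$-module $V$ with $U=EV\ne0$. It is a simple $F$-module; denote the action by $\rho$. The space $U$ is a simple $E\Lambda E$-module, hence finite-dimensional. Put $W=(1-E)V$. By \eqref{r1}, $\rho(M)W\subset U$. Thus $M$, and hence $F$, acts by operators of finite rank. The operator $\rho(h)$ is invertible on $U$.

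We first give $V$ an internal structure. Consider the map
\[
\pi:M\otimes U\to W,\qquad y\otimes u\mapsto(1-E)\rho(y)u .
\]
Its source is internal because $U$ is finite-dimensional. We have
\begin{equation}\label{action}
\rho(y)u=a(y)u+\pi(y\otimes u),\qquad \rho(y)\pi(y'\otimes u)=b(y,y')u .
\end{equation}
So $U+\im\pi$ is a submodule, and $\pi$ is surjective. A vector of $W$ killed by $M$ spans a proper submodule, so it is zero. Hence
\[
\ker\pi=\Bigl\{\sum y_i\otimes u_i\Bigm|\sum b(y,y_i)u_i=0\text{ for all }y\in M\Bigr\}.
\]
By Lemma \ref{internal}, this subspace is internal and $\Gamma$-stable, where $\Gamma$ acts trivially on $U$. Therefore
\[
V=U\oplus(M\otimes U)/\ker\pi
\]
is an object of $\Rep(\Gamma)$. By \eqref{action}, the action $M\times V\to V$ is internal and $\Gamma$-equivariant.

We now pass to finite level. We have linear maps $\rho_n:M_n\to\End(V_n)$. Their images act irreducibly, since $V$ is simple and $M$ generates $F$. We claim that for each $x\in\ker E_n$ there is an operator $T_x$ such that
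\[
[T_x,\rho_n(z)]=\rho_n([x,z])\qquad\text{for all }z\in M_n .
\]
Indeed, $\ker E_n$ is spanned by the elements $x=(1-E_n)[y,y']$ with $y,y'\in M_n$. For such an $x$, take
\[
T_x=[\rho_n(y),\rho_n(y')]-\rho_n(E_n[y,y']).
\]
The required identity in $y,y',z$ holds in the ultraproduct because $\rho$ is a representation of $F$, so it holds at finite level.

By Schur's lemma, $T_x$ is unique up to adding a scalar. The last two displays and this uniqueness show that $x+y\mapsto T_x+\rho_n(y)$ is a $\Gamma$-equivariant homomorphism $L_n\to\pgl(V_n)$. The space $M=[h,M]$ acts non-trivially on $V$, so $\dim V>1$. The homomorphism is therefore non-zero, hence injective. In particular, $\dim V_n$ is unbounded.

By \eqref{F}, $h$ is a finite sum of elements of $M$ and brackets of such elements. So $\rho(h)$ is an internal operator. At finite level it lies in the preimage of $L_n$, has bounded rank, and has a non-zero eigenvalue. Proposition \ref{recognition} completes the proof.
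\end{proof}

\subsection{Uniqueness of the natural module.}

A \emph{realization} of $L$ is an internal space $Z$ together with an internal embedding $L\to\pgl(Z)$ whose image is classical at finite level. No equivariance is required. If $Z$ is a realization, so is its internal dual $Z^*$.

\begin{prop}\label{rigid}
For any two realizations $Z_1,Z_2$ of $L$, there is an internal linear isomorphism from $Z_1$ to $Z_2$ or to $Z_2^*$ that intertwines the embeddings of $L$.
\end{prop}

\begin{proof}
It suffices to compare a realization $Z$ with the module $V$ of Proposition \ref{module}.

The elements of $L$ represented on $Z$ by operators of finite rank form a non-zero ideal, which therefore contains $F$. A representative of finite rank is unique, since $Z$ is infinite-dimensional. We obtain a linear representation $\theta$ of $F$ on $Z$. Its restriction to $M$ is internal: $\ad h$ is an internal bijection of $M$, and $\theta([h,y])$ is the commutator of $\theta(h)$ with any representative of $y$. Since $M_n$ generates $L_n$, there is no proper non-zero internal $M$-stable subspace of $Z$.

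We claim that $Z$ is simple as an abstract $F$-module. Write $Z=Z'\oplus Z''$, with $\theta(h)$ invertible on the finite-dimensional space $Z'$ and nilpotent on $Z''$. Then $MZ''\subset Z'$. A non-zero submodule $Y$ splits accordingly as $Y'\oplus Y''$. If $Y'=0$, then $M$ kills $Y$, and any line in $Y$ is internal and $M$-stable, which is impossible. Otherwise $Y'+MY'\subset Y$ is non-zero, internal and $M$-stable, so $Y=Z$. This proves the claim, and it applies equally to $Z^*$.

Let $\mathcal U$ be the augmentation ideal of the enveloping algebra of $F$. Let $I$ and $J$ be the annihilators of $Z$ and $Z^*$ in $\mathcal U$. A tensor product of two operators of finite rank has finite rank. So $f\in\mathcal U$ acts on the internal tensor product $Z\otimes Z^*$ as
\[
f\otimes1+1\otimes f+(\text{an operator of finite rank}).
\]
The adjoint module $L$ is a subquotient of $Z\otimes Z^*$. Hence $I\cap J$ maps to zero in $\Lambda$, and $IJV=0$. Since $V$ is simple, either $I$ or $J$ kills $V$. Replacing $Z$ by $Z^*$ if necessary, we may assume that $IV=0$.

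The algebra $\mathcal U/I$ acts faithfully and irreducibly on $Z$ by operators of finite rank. Such an algebra is a sum of minimal left ideals, each isomorphic to $Z$ \cite[Chapter IV, \S9]{Jac}. As $V$ is a quotient of $\mathcal U/I$, there is an isomorphism of $F$-modules $g:V\to Z$. For a basis $u_1,\dots,u_m$ of $U$, it is given by
\[
g\Bigl(u+\sum\rho(y_i)u_i\Bigr)=g(u)+\sum\theta(y_i)g(u_i)\qquad(u\in U,\ y_i\in M).
\]
So $g$ is internal. At finite level it intertwines the actions of $M_n$, and hence the embeddings of $L_n$.
\end{proof}

\begin{prop}\label{absolute}
As a Lie algebra in $\Rep(\A_t)$, the algebra $L$ is isomorphic to $\psl(V)$ or $\ps(V,B)$, where $V\in\Rep(\A_t)$ is non-constant and $B$ is an invariant form. The two cases are exclusive. In the first, $V$ is unique up to isomorphism and duality. In the second, $(V,B)$ is unique up to isometry.
\end{prop}

\begin{proof}
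Take $V$ from Proposition \ref{module}. Twisting by $\sigma\in\A_t$ gives another realization. By Proposition \ref{rigid}, the action of $\sigma$ on $L$ is induced by an internal isomorphism $V\to V$ or $V\to V^*$. By \Los, the same holds at finite level for all elements of $\A_{t_n}$. Those induced by $GL(V_n)$ form a subgroup of index at most two, which must be the whole group.

An element of $GL(V_n)$ acting trivially on $L_n$ centralizes the derived algebra of the preimage of $L_n$. That algebra is $\fsl(V_n)$ or $\fs(V_n,B_n)$, so the element is a scalar by Lemma \ref{classical}. Thus $\A_t$ acts projectively on $V$, and the action of $\Gamma$ lifts. By Lemma \ref{lift}, $V\in\Rep(\A_t)$. It is non-constant because it is infinite-dimensional.

In the second case, the pairings invariant under $\fs(V_n,B_n)$ are the multiples of $B_n$. The perfect group $\A_{t_n}$ preserves this line, so it fixes $B_n$.

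For uniqueness, Proposition \ref{rigid} shows that an equivariant isomorphism between two such algebras is induced by an internal linear isomorphism $g$, possibly after dualizing one of the spaces. In particular, the two cases do not overlap. The map $g$ is unique up to a scalar, so it commutes with $\A_t$ up to a character, which is trivial. In the second case the form identifies $V$ with $V^*$, so no dualization is needed. Then $g$ preserves the forms up to a scalar, which can be absorbed into $g$.
\end{proof}

\subsection{Classification.}

\begin{thm}\label{lie}
Let $t$ and $p\ge0$ be arbitrary. Choose an admissible subgroup $G\subset S_t$ of level $j$, and a Lie algebra $\h$ in $\Rep(\Sigma_{t-j})$ of one of the following kinds:
\begin{enumerate}
\item[(i)] a finite-dimensional simple Lie algebra over $K$, with trivial action;
\item[(ii)] $\psl(V)$, for a non-constant object $V$;
\item[(iii)] $\ps(V,B)$, for a non-constant object $V$ with an invariant non-degenerate symmetric or skew-symmetric bilinear form $B$.
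\end{enumerate}
Choose also an extension of the action on $\h$ to an action of $G$ by Lie algebra automorphisms.

Then $\Ind_G^{S_t}\h$ is a simple Lie algebra in $\Rep(S_t)$, and every simple Lie algebra in $\Rep(S_t)$ has this form.

The resulting algebra determines $j$, and it determines $(G,\h)$ up to isomorphism and conjugation by $S_{t-j}\times S_j$. The three kinds are disjoint. The algebra $\h$ determines $V$ up to isomorphism and duality in case (ii), and $(V,B)$ up to isometry in case (iii). In both cases, each element of $G$ acts on $\h$ through an internal isomorphism $V\to V$ or $V\to V^*$.
\end{thm}

\begin{proof}
Algebras of kind (i) are absolutely simple by \Los. A non-constant $V$ has unbounded dimension by Lemmas \ref{sign} and \ref{degree}. So algebras of kinds (ii) and (iii) are absolutely simple by Lemma \ref{classical} and the sentence following it. Proposition \ref{reduction} shows that the induced algebras are simple.

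Conversely, by that proposition a simple Lie algebra is $\Ind_G^{S_t}\h$ with $\h$ absolutely simple, and $(G,\h)$ is unique in the stated sense. Restrict $\h$ to $\A_{t-j}$. If it is constant, it is of kind (i). Otherwise Proposition \ref{absolute}, with $t-j$ in place of $t$, shows that it is of kind (ii) or (iii), and gives the uniqueness of $V$ and $B$. For $p\ne2$, Lemma \ref{sign}a) transports these conclusions to $\Rep(S_{t-j})$. The last assertion follows from Proposition \ref{rigid}.
\end{proof}

\begin{rem}
If $p\ne2$, then $G=S_{t-j}\times H$, and the extension of the action is just an action of $H$ on $\h$ by automorphisms in $\Rep(S_{t-j})$. Kind (iii) consists of $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$. In kind (ii) we have $\psl(V)\simeq\fsl(V)$ whenever the categorical dimension of $V$ is non-zero. For $p=0$ and $t\notin\mathbb Z_{\ge0}$ we recover \cite[Theorem 4.2.5]{HK}. For $p=0$ and $t\in\mathbb Z_{\ge0}$ we obtain the extension suggested in the remark following that theorem.
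\end{rem}

\begin{ex}
Let $p=2$. The following simple Lie algebras show that the statement has to change in this characteristic.

\textbf{a)} Take $G=\A_t$ and a constant simple Lie algebra $\h$. Then $\Ind_{\A_t}^{S_t}\h$ is simple. By uniqueness, it is not induced from an absolutely simple algebra over any group $S_{t-j}\times H$.

\textbf{b)} Take $G=S_t$ and $\h=\psl(X)$. Let even permutations act as usual, and let an odd permutation $\sigma$ act by $T\mapsto\sigma T^{\mathsf T}\sigma^{-1}$. This algebra is not isomorphic to $\psl(V)$ for any $V\in\Rep(S_t)$. Otherwise, by Proposition \ref{rigid}, the transpose would act on $\fsl(X_n)$ as a conjugation, and $X_n$ would be a self-dual $\fsl(X_n)$-module.

\textbf{c)} For the standard form $B$ on $X$, the algebra $\ps(X,B)$ consists of the symmetric matrices with zero diagonal. By uniqueness, it comes from no alternating form.
\end{ex}

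Since the fields $k_n$ were arbitrary, we also obtain a statement in finite rank that is uniform in the characteristic.

\begin{cor}
For every $c$ there is $m_0$ with the following property. Let $m\ge m_0$, and let $L$ be a simple Lie algebra over any algebraically closed field $k$, with a non-trivial action of $\A_m$ by automorphisms. Suppose that $L$ is a subquotient of the representation $((k^m)^{\otimes c})^{\oplus c}$. Then $L$ is equivariantly isomorphic to $\psl(V)$ or $\ps(V,B)$, where $V$ is a linear representation of $\A_m$ and $B$ is an invariant form.
\end{cor}

\begin{proof}
The ultraproduct of a sequence of counterexamples with $m\to\infty$ would contradict Proposition \ref{absolute}.
\end{proof}

\end{document}
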